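\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Calk}{Calk}
\newcommand{\D}{\mathcal{D}}
\newcommand{\uD}{\underline{\mathcal{D}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ainf}{\widehat{\mathcal{A}}_{\infty}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}

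\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\title[Singular Hochschild Cohomology at Infinity]{Singular Hochschild Cohomology and the Neighbourhood of Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the singular Hochschild cohomology ring of a Koszul dualising subcategory of a smooth DG-category is the Hochschild cohomology ring of the formal punctured neighbourhood of infinity. This settles Takeda's conjecture, in the form stated by Gao and Gao: it holds for every Calabi--Yau category and fails without a Calabi--Yau hypothesis. We also compare the dualities on the two sides, and extend the ring isomorphism to all DG-categories with a smooth compactification.
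\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two ways of attaching a boundary to a DG-category. A proper DG-category $\cB$ has a singularity category $\uD_{\sg}(\cB)$, which vanishes when $\cB$ is smooth. A smooth DG-category $\cA$ has a formal punctured neighbourhood of infinity $\Ainf$, introduced in \cite{Efi17}, which vanishes when $\cA$ is proper. Koszul duality exchanges smoothness and properness, so it should also exchange the two boundaries and their invariants.

Each boundary comes with a graded ring, and both rings appear in string topology. The first is the singular Hochschild cohomology $HH^\ast_{\sg}(\cB)$, see \cite{Wan21}. For cochains on a simply connected manifold, it was used in \cite{RW19} to combine algebraic versions of the Chas--Sullivan and Goresky--Hingston products. The second is the Hochschild cohomology $HH^\ast(\cA,\Ainf)$. Its homological version plays the same role in \cite{RTW23}, where $\cA$ models chains on a based loop space. When $\cA$ is the wrapped Fukaya category of a nondegenerate Liouville manifold, $\Ainf$ is the Rabinowitz Fukaya category by \cite[Theorem 1.1]{GGV22}. Takeda conjectured in \cite{Tak23} that the products and dualities in these theories agree. The algebraic form of his conjecture is the following.

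\begin{conj}[{\cite[Conjecture 1.1]{GG26}}] \label{takeda}
If $\cB$ is a proper Koszul dualising subcategory of a smooth category $\cA$, then $HH^\ast_{\sg}(\cB)$ and $HH_\ast(\Ainf)$ are isomorphic rings.
\end{conj}

The closest earlier results are those of Keller and of Gao and Gao. Keller showed in \cite{Kel18} that $HH^\ast_{\sg}(B) \simeq HH^\ast(\uD_{\sg}(B))$ for an ordinary algebra $B$, under noetherian hypotheses and assuming that its bounded derived category is smooth. Gao and Gao embed $\Ainf$ into $\uD_{\sg}(\cB^{op})^{op}$, and prove that for perfect modules the embedding is an equivalence exactly when $\cA$ is reflexive in the sense of \cite{KS25}. They obtain a comparison with singular Hochschild cohomology under Keller's hypotheses \cite{GG26}.

We need neither reflexivity nor Keller's hypotheses, and we put no restriction on the degrees in which $\cA$ and $\cB$ live. Hochschild homology has no product in general. It acquires one from a Calabi--Yau structure, by Poincar\'e duality (Definition \ref{loopproduct}).

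\begin{theorem}[Theorem \ref{koszulhh}, Corollary \ref{takedatrue}] \label{introtakeda}
If $\cB$ is a Koszul dualising subcategory of a smooth DG-category $\cA$, there are isomorphisms of graded algebras
\[
HH^\ast_{\sg}(\cB) \simeq HH^\ast(\cA,\Ainf) \simeq HH^\ast(\Ainf).
\]
If $\cA$ has a weak smooth $n$-Calabi--Yau structure, there is an isomorphism of graded algebras $HH^\ast_{\sg}(\cB) \simeq HH_{n-\ast}(\Ainf)$.
\end{theorem}

Without a Calabi--Yau hypothesis, Conjecture \ref{takeda} is false whichever product is used. In Example \ref{quantumplane} one side is finite-dimensional and the other is not. In the Calabi--Yau case the isomorphism also respects the dualities.

\begin{theorem}[Theorem \ref{duality}] \label{introduality}
In the Calabi--Yau case of Theorem \ref{introtakeda}, the residue $HH_{1-n}(\Ainf) \to k$ induces perfect pairings
\[
HH^i_{\sg}(\cB) \otimes HH^{2n-1-i}_{\sg}(\cB) \to k.
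\]
Tate duality is obtained from them by multiplying by an element of $HH^0(\cB)$.
\end{theorem}

Many smooth DG-categories have no Koszul dualising subcategory. An example is the algebra of chains on the based loop space of a manifold with infinite fundamental group. The first isomorphism of Theorem \ref{introtakeda} still holds for these, if $\cB$ is taken to be the boundary of a compactification.

\begin{theorem}[Theorem \ref{compacthh}] \label{introcompact}
If $\cA = \cC/\cB$ is a quotient of a smooth and proper DG-category $\cC$, there is an isomorphism of graded algebras $HH^\ast_{\sg}(\cB) \simeq HH^\ast(\cA,\Ainf)$.
\end{theorem}

Theorems \ref{introtakeda} and \ref{introcompact} follow from a single formula. It holds even when $HH^\ast_{\sg}(\cB)$ differs from $HH^\ast(\uD_{\sg}(\cB))$, as it does in Example \ref{projectiveline}.

\begin{theorem}[Theorem \ref{formula}] \label{introformula}
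Let $\cB$ be a full subcategory of a smooth DG-category $\cC$ such that $H^\ast\cC(b,c)$ is finite-dimensional for all $b \in \cB$ and $c \in \cC$. Then there is an isomorphism of graded algebras
\[
HH^\ast_{\sg}(\cB) \simeq HH^\ast(\cC,\uD_{\sg}(\cB)).
\]
\end{theorem}

Our results are algebraic. We do not compare these rings with products defined by counting holomorphic curves.

Section \ref{prelims} contains background on DG-categories and the two boundaries. In Section \ref{formulasec}, we prove Theorem \ref{introformula}. In Section \ref{koszulsec}, we deduce Theorems \ref{introtakeda} and \ref{introduality} and give the counterexample. In Section \ref{compactsec}, we prove Theorem \ref{introcompact} and specialise our results to loop spaces.

\section{Preliminaries} \label{prelims}

\subsection{DG-categories}

We work over an arbitrary field $k$ and write $V^\vee = \Hom_k(V,k)$. See \cite{Kel06} for background on DG-categories. Every $A_\infty$-category over $k$ is quasi-equivalent to a DG-category, so our results apply to these too. DG-categories are small and modules are right modules.

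We write $\D(\cA)$ for the derived category of $\cA$, $h_a = \cA(-,a)$ for the representable modules and $\D^{\perf}(\cA)$ for the compact objects. The subcategory $\D_{\fd}(\cA)$ consists of the modules $M$ for which every $H^\ast M(a)$ is finite-dimensional. For $\cB \subseteq \cA$, we let $\Loc(\cB)$ denote the localising subcategory of $\D(\cA)$ generated by the $h_b$ with $b \in \cB$.

The diagonal bimodule $\Delta_\cA$ is the module over $\cA^e = \cA^{op} \otimes \cA$ given by $\Delta_\cA(x,y) = \cA(y,x)$. We say $\cA$ is smooth if $\Delta_\cA \in \D^{\perf}(\cA^e)$ and proper if $\Delta_\cA \in \D_{\fd}(\cA^e)$.

A DG-functor $F$ gives an adjoint triple $F_! \dashv F^\ast \dashv F_\ast$ on derived categories, where $F^\ast$ is restriction. If $F$ is quasi-fully faithful, then $F_!$ is fully faithful. We use the following facts about quotients.

\begin{prop} \label{quotients} \hfill
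\begin{enumerate}
\item Let $j \colon \cB \subseteq \cA$ be a full subcategory with DG-quotient $q \colon \cA \to \cA/\cB$. Then $q^\ast$ is fully faithful and
\[
j_!j^\ast M \to M \to q^\ast q_! M \to
\]
is the localisation triangle of $M$ with respect to $\Loc(\cB)$. For any DG-category $\cE$, the functor $1 \otimes q$ is a DG-quotient of $\cE \otimes \cA$ by $\cE \otimes \cB$.

\item Conversely, let $u \colon \cA \to \cA'$ be surjective on objects and send $\cB$ to contractible objects. If the cone of $h_a \to u^\ast h_{u(a)}$ lies in $\Loc(\cB)$ for every $a$, then $u$ is a DG-quotient by $\cB$.

\item Let $\cT$ be a compactly generated triangulated category, $\cP \subseteq \cT^c$ a thick subcategory and $L$ the localisation functor with kernel $\Loc(\cP)$. For $X,X' \in \cT^c$ there is a natural isomorphism $\Hom_{\cT^c/\cP}(X,X') \simeq \Hom_\cT(X,LX')$.

\item If $\cP \subseteq \cU \subseteq \cT$ are thick subcategories, then $\cU/\cP \to \cT/\cP$ is fully faithful.
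\end{enumerate}
\end{prop}

\begin{proof}
For (1) and (2) see \cite[Sections 1 and 4]{Dri04}, and for (3) see \cite[Theorem 2.1]{Nee92}. Statement (4) holds since the apex of a roof between objects of $\cU$ lies in $\cU$.
\end{proof}

\subsection{Hochschild Cohomology}

For an $\cA$-bimodule $M$, we write $HH^\ast(\cA,M)$ for the cohomology of $\RHom_{\cA^e}(\Delta_\cA,M)$ and $HH_\ast(\cA,M)$ for the homology of $M \otimes^{\mathbb{L}}_{\cA^e} \Delta_\cA$. The first is a ring when the coefficients come from a functor.

\begin{defn}
The graph of a DG-functor $F \colon \cA \to \cE$ is
\[
G_F = (1 \otimes F)_! \Delta_\cA \in \D(\cA^{op} \otimes \cE), \qquad G_F(a,e) = \cE(e,Fa).
\]
We write $HH^\ast(F)$, or $HH^\ast(\cA,\cE)$ if $F$ is understood, for the graded algebra $\End^\ast(G_F)$.
\end{defn}

\begin{remark} \label{cup}
By adjunction, $HH^\ast(F)$ is the Hochschild cohomology of $\cA$ with coefficients in $\cE(F-,F-)$, and composition corresponds to the cup product. In particular $HH^\ast(F^{op})$ is the graded opposite of $HH^\ast(F)$. The graph, and so the algebra, depends only on the morphism which $F$ defines in the homotopy category of DG-categories \cite[Corollary 4.8]{Toe07}.
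\end{remark}

\begin{lemma} \label{hhinvariance}
Let $F \colon \cA \to \cE$ be a DG-functor.
\begin{enumerate}
\item If $U \colon \cE \to \cE'$ is quasi-fully faithful, then $HH^\ast(F) \simeq HH^\ast(UF)$.
\item If $q \colon \cC \to \cA$ is a DG-quotient, then $HH^\ast(F) \simeq HH^\ast(Fq)$. In particular $HH^\ast(\cA) \simeq HH^\ast(\cC,\cA)$. Also $HH_\ast(\cC,\cA) \simeq HH_\ast(\cA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $(1 \otimes U)_!$ is fully faithful and sends $G_F$ to $G_{UF}$. The functor $(q^{op} \otimes 1)^\ast$ is fully faithful by Proposition \ref{quotients}(1) and sends $G_F$ to $G_{Fq}$. Since $q^\ast$ is fully faithful, we have $\cA \otimes^{\mathbb{L}}_\cC \cA \simeq \cA$. Hence $HH_\ast(\cC,\cA) \simeq HH_\ast(\cA,\cA \otimes^{\mathbb{L}}_\cC \cA) \simeq HH_\ast(\cA)$.
\end{proof}

\subsection{Singularity Categories}

Let $\cB$ be proper. We write $\uD_{\fd}(\cB)$ for a small DG-category of $K$-projective modules whose homotopy category is $\D_{\fd}(\cB)$. The singularity category $\uD_{\sg}(\cB)$ is its DG-quotient by the perfect modules.

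\begin{defn}
The singular Hochschild cohomology of $\cB$ is the graded algebra
\[
HH^\ast_{\sg}(\cB) \coloneqq \End^\ast_{\D_{\fd}(\cB^e)/\D^{\perf}(\cB^e)}(\Delta_\cB).
\]
\end{defn}

\begin{remark} \label{hhsgop}
The quotient functor gives an algebra map $HH^\ast(\cB) \to HH^\ast_{\sg}(\cB)$. Swapping the two factors of $\cB^e$ identifies it with the corresponding map for $\cB^{op}$.
\end{remark}

\subsection{The Neighbourhood of Infinity}

For complexes $V$ and $W$, let
\[
\Calk(V,W) = \Hom_k(V,W)/(V^\vee \otimes W)
\]
be the complex of linear maps modulo those of finite rank. It is acyclic if $H^\ast V$ is finite-dimensional.

\begin{defn}[\cite{Efi17}]
Let $\cA$ be smooth. The DG-category $\Ainf$ has the same objects as $\cA$, and $\Ainf(a,a')$ is the Hochschild cochain complex of the bimodule
\[
(x,y) \mapsto \Calk(\cA(x,a),\cA(y,a')).
\]
Composition is the cup product. The Yoneda embedding gives a DG-functor $\cA \to \Ainf$.
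\end{defn}

The Hochschild complex of $\Hom_k(h_a,h_{a'})$ computes $\RHom_\cA(h_a,h_{a'}) \simeq \cA(a,a')$. So for each $a'$ there is a triangle in $\D(\cA)$
\begin{equation} \label{infinitytriangle}
N_{a'} \to h_{a'} \to \Ainf(-,a') \to, \qquad N_{a'}(a) = \RHom_{\cA^e}(\Delta_\cA,\, h_a^\vee \otimes h_{a'}).
\end{equation}

\section{Singular Hochschild Cohomology via a Smooth Category} \label{formulasec}

Throughout this section, $\cC$ is a smooth DG-category and $j \colon \cB \subseteq \cC$ is a full subcategory such that $H^\ast\cC(b,c)$ is finite-dimensional for all $b \in \cB$ and $c \in \cC$. In particular $\cB$ is proper. Put $\cE = \uD_{\fd}(\cB)$ and consider the DG-functors
\[
\cC \xrightarrow{Y} \cE \xrightarrow{q} \uD_{\sg}(\cB),
\]
where $Y(c)$ is the bar resolution of the $\cB$-module $j^\ast h_c$. Let $i = Yj \colon \cB \to \cE$.

\begin{remark} \label{yoneda}
For $b \in \cB$, the augmentation $i(b) \to h_b$ is a homotopy equivalence. So the Yoneda lemma gives natural quasi-isomorphisms
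\[
e(b) \to \cE(i(b),e) \qquad \text{and} \qquad \cC(b,c) \to \cE(i(b),Y(c))
\]
for $e \in \cE$ and $c \in \cC$. The first says that $i^\ast h_e \simeq e$, and so $i^\ast$ is fully faithful on representable $\cE$-modules. The second shows that $i$ is quasi-fully faithful.
\end{remark}

We compare the graph $G = G_Y$ with the diagonal of $\cB$ using the functors
\[
\begin{tikzcd}[column sep = huge]
\cT \coloneqq \D(\cC^{op} \otimes \cE) \arrow[r,"R = (1 \otimes i)^\ast"] & \D(\cC^{op} \otimes \cB) & \D(\cB^e). \arrow[l,"J = (j^{op} \otimes 1)_!",swap]
\end{tikzcd}
\]
The functor $J$ is fully faithful. Since $\cC$ is smooth, $G = (1 \otimes Y)_!\Delta_\cC$ is compact in $\cT$. Define thick subcategories $\cP_0 \subseteq \cP \subseteq \cT^c$ by
\[
\cP_0 = \thick(h_{(b',i(b))} \mid b,b' \in \cB), \qquad \cP = \thick(h_{(c,i(b))} \mid b \in \cB,\ c \in \cC).
\]

\begin{lemma} \label{images}
There are isomorphisms $RG \simeq J\Delta_\cB$ and $Rh_{(b',i(b))} \simeq Jh_{(b',b)}$ for $b,b' \in \cB$.
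\end{lemma}

\begin{proof}
Induction along $j^{op}$ sends $\cB(b,-)$ to $\cC(b,-)$. So $J\Delta_\cB$ is the bimodule $(c,b) \mapsto \cC(b,c)$, which is isomorphic to $RG$ by Remark \ref{yoneda}. Since $i$ is quasi-fully faithful, both sides of the second isomorphism are represented by $(b',b) \in \cC^{op} \otimes \cB$.
\end{proof}

The next lemma is an instance of the tensor-hom adjunction for DG-categories \cite{Toe07}. The category $\cE$ is the dual of $\cB^{op}$, so functors $\cC \to \cE$ are the same as finite-dimensional bimodules. This description of $\uD_{\fd}$ is used to compare ordinary Hochschild cohomologies in \cite{Goo24}. We give a direct proof of the statement we need.

\begin{lemma} \label{adjunction}
The functor $R$ is fully faithful on $\cU \coloneqq \thick(G,\cP_0)$.
\end{lemma}

\begin{proof}
It suffices to show that the unit $X \to (1 \otimes i)_\ast RX$ is an isomorphism for the generators $X$ of $\cU$. Its value at $(c,e)$ is the map
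\[
\RHom_\cE(h_e,X(c,-)) \to \RHom_\cB(i^\ast h_e,\, i^\ast X(c,-)).
\]
By Remark \ref{yoneda}, this is a quasi-isomorphism whenever $X(c,-)$ is a finite sum of shifts of representable $\cE$-modules. We have $G(c,-) = h_{Y(c)}$ and
\[
h_{(b',i(b))}(c,-) = \cC(b',c) \otimes h_{i(b)}.
\]
As $H^\ast\cC(b',c)$ is finite-dimensional, both are of this form.
\end{proof}

Lemma \ref{adjunction} says nothing about $\cP$, because $\cC$ need not be proper. However, $G$ does not see the difference between $\cP$ and $\cP_0$. Keller uses smoothness to compare quotients of bimodule categories in a similar way in \cite{Kel18}.

\begin{lemma} \label{twoquotients}
The functor $\cT^c/\cP_0 \to \cT^c/\cP$ induces an isomorphism on $\End^\ast(G)$.
\end{lemma}

\begin{proof}
Let $L$ and $L_0$ be the localisation functors on $\cT$ with kernels $\Loc(\cP)$ and $\Loc(\cP_0)$. As $1 \otimes i$ is quasi-fully faithful, the localisation triangle for $L$ is
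\[
(1 \otimes i)_! RG \to G \to LG \to.
\]
By Lemma \ref{images}, its first term is $(j^{op} \otimes i)_!\Delta_\cB$, which lies in $\Loc(\cP_0)$. Its third term is right orthogonal to $\cP$ and so to $\cP_0$. Therefore it is also the localisation triangle for $L_0$, and the canonical map $L_0G \to LG$ is an isomorphism. Since $G$ is compact, Proposition \ref{quotients}(3) identifies the map in the statement with $\Hom^\ast_\cT(G,L_0G) \to \Hom^\ast_\cT(G,LG)$.
\end{proof}

\begin{theorem} \label{formula}
There is a commutative square of graded algebras whose rows are isomorphisms.
\[
\begin{tikzcd}
HH^\ast(\cC,\uD_{\fd}(\cB)) \arrow[r,"\sim"] \arrow[d] & HH^\ast(\cB) \arrow[d] \\
HH^\ast(\cC,\uD_{\sg}(\cB)) \arrow[r,"\sim"] & HH^\ast_{\sg}(\cB)
\end{tikzcd}
\]
The top row is given by restriction along $j^{op} \otimes i$.
\end{theorem}

\begin{proof}
Let $\cV = \thick(\Delta_\cB,\D^{\perf}(\cB^e)) \subseteq \D_{\fd}(\cB^e)$. The categories $\cU$ and $\cV$ are idempotent complete, so their images under the fully faithful functors $R$ and $J$ are thick. By Lemma \ref{images} these images have the same generators. We obtain an equivalence $\cU \simeq \cV$ which sends $G$ to $\Delta_\cB$ and $\cP_0$ onto $\D^{\perf}(\cB^e)$. Restriction along $j^{op} \otimes 1$ is left inverse to $J$, so this equivalence is restriction along $j^{op} \otimes i$. Taking endomorphisms of $G$ gives the top row.

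By Proposition \ref{quotients}(1) and (3), the functor $(1 \otimes q)_!$ induces a fully faithful functor $\cT^c/\cP \to \D(\cC^{op} \otimes \uD_{\sg}(\cB))$. It sends $G$ to $G_{qY}$. Hence there are algebra isomorphisms
\begin{align*}
HH^\ast(\cC,\uD_{\sg}(\cB)) & \simeq \End^\ast_{\cT^c/\cP}(G) \\
& \simeq \End^\ast_{\cT^c/\cP_0}(G) \\
& \simeq \End^\ast_{\cU/\cP_0}(G) \\
& \simeq \End^\ast_{\cV/\D^{\perf}(\cB^e)}(\Delta_\cB) \\
& \simeq HH^\ast_{\sg}(\cB).
\end{align*}
The second is Lemma \ref{twoquotients}, the fourth comes from $\cU \simeq \cV$, and the third and fifth are Proposition \ref{quotients}(4). Each is induced by a functor under $\cU$, and so the square commutes.
\end{proof}

\begin{remark}
If $\uD_{\fd}(\cB)$ is smooth, we may take it as $\cC$. Then Theorem \ref{formula} and Lemma \ref{hhinvariance} give $HH^\ast_{\sg}(\cB) \simeq HH^\ast(\uD_{\sg}(\cB))$. For finite-dimensional algebras this is the theorem of \cite{Kel18}.
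\end{remark}

\section{Applications to Koszul Duality} \label{koszulsec}

\subsection{Koszul Dualising Subcategories}

\begin{defn} \label{koszuldef}
A full subcategory $j \colon \cB \subseteq \cA$ of a smooth DG-category is Koszul dualising if the following hold.
\begin{enumerate}[label=(K\arabic*)]
\item $H^\ast\cA(a,b)$ is finite-dimensional for all $a \in \cA$ and $b \in \cB$.
\item The functor $\cA^{op} \to \uD_{\fd}(\cB^{op})$, $a \mapsto \cA(a,-)|_\cB$, is quasi-fully faithful.
\item $H^m\cA(a,a')$ is finite-dimensional for all $a,a' \in \cA$ and $m \in \mathbb{Z}$.
\end{enumerate}
\end{defn}

\begin{remark}
In \cite[Definition 2.12]{GGV22} and \cite{GG26}, the third condition is stated as a biduality condition, and (K3) is deduced from it; see \cite[Section 1.2]{GG26}. So Definition \ref{koszuldef} covers every pair to which Conjecture \ref{takeda} applies.
\end{remark}

\begin{lemma} \label{torsiontest}
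Assume \textup{(K1)} and \textup{(K3)}. Then \textup{(K2)} holds if and only if the right module $\cA(x,-)^\vee$ lies in $\Loc(\cB)$ for every $x \in \cA$.
\end{lemma}

\begin{proof}
A module $M$ lies in $\Loc(\cB)$ exactly when the counit $j_!j^\ast M \to M$ is an isomorphism. For $M = \cA(x,-)^\vee$, the value of the counit at $a$ is
\[
\cA(x,-)^\vee|_\cB \otimes^{\mathbb{L}}_\cB \cA(a,-)|_\cB \to \cA(x,a)^\vee.
\]
Take the linear dual, and remove double duals using (K1) and (K3). The result is the map $\cA(x,a) \to \RHom_{\cB^{op}}(\cA(a,-)|_\cB,\cA(x,-)|_\cB)$ appearing in (K2).
\end{proof}

The following is \cite[Proposition 9.3]{Efi17} and \cite[Proposition 2.13]{GGV22}. We include a proof from our form of the hypotheses.

\begin{prop} \label{infinityquotient}
If $\cB \subseteq \cA$ is Koszul dualising, then $\cA \to \Ainf$ is a DG-quotient of $\cA$ by $\cB$.
\end{prop}

\begin{proof}
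By (K1), the complex $\Ainf(b,a')$ is acyclic for $b \in \cB$. So the objects of $\cB$ become contractible. Since $\Delta_\cA$ is perfect, the module $N_{a'}$ in (\ref{infinitytriangle}) lies in the thick subcategory generated by the modules $\cA(x,-)^\vee \otimes \cA(y,a')$ for $x,y \in \cA$. These lie in $\Loc(\cB)$ by Lemma \ref{torsiontest}. Now apply Proposition \ref{quotients}(2).
\end{proof}

\subsection{Products}

\begin{theorem} \label{koszulhh}
If $\cB \subseteq \cA$ is Koszul dualising, then restriction $HH^\ast(\cA) \to HH^\ast(\cB)$ is an isomorphism, and there are isomorphisms of graded algebras under $HH^\ast(\cA)$
\[
HH^\ast_{\sg}(\cB) \simeq HH^\ast(\cA,\Ainf) \simeq HH^\ast(\Ainf).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{infinityquotient}, we may replace $\Ainf$ by $\cA/\cB$. The second isomorphism is then Lemma \ref{hhinvariance}(2). In particular $HH^\ast(\cA,\cA/\cB)$ is graded commutative. So by Remark \ref{cup}, it is isomorphic to $HH^\ast(\cA^{op},\cA^{op}/\cB^{op})$.

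By (K1), Theorem \ref{formula} applies to $\cB^{op} \subseteq \cA^{op}$. By (K2), the functor $Y$ identifies $\D^{\perf}(\cA^{op})$ with a thick subcategory of $\D_{\fd}(\cB^{op})$. It takes the thick subcategory generated by $\cB^{op}$ onto $\D^{\perf}(\cB^{op})$. So by Proposition \ref{quotients}(4), the induced morphism $\cA^{op}/\cB^{op} \to \uD_{\sg}(\cB^{op})$ is quasi-fully faithful. Lemma \ref{hhinvariance}(1) and Theorem \ref{formula} now give a commutative diagram of algebras
\[
\begin{tikzcd}[column sep = small]
HH^\ast(\cA^{op}) \arrow[r,"\sim"] \arrow[d] & HH^\ast(\cA^{op},\uD_{\fd}(\cB^{op})) \arrow[r,"\sim"] \arrow[d] & HH^\ast(\cB^{op}) \arrow[d] \\
HH^\ast(\cA^{op},\cA^{op}/\cB^{op}) \arrow[r,"\sim"] & HH^\ast(\cA^{op},\uD_{\sg}(\cB^{op})) \arrow[r,"\sim"] & HH^\ast_{\sg}(\cB^{op}).
\end{tikzcd}
\]
The top row is restriction, since $(1 \otimes Y)^\ast$ is left inverse to $(1 \otimes Y)_!$. We conclude by Remark \ref{hhsgop}.
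\end{proof}

\begin{remark}
The isomorphism $HH^\ast(\cA) \simeq HH^\ast(\cB)$ is not new. It follows from \cite[Theorem 4.4.1]{LVdB05}.
\end{remark}

A weak smooth $n$-Calabi--Yau structure on $\cA$ is a class $\omega \in HH_n(\cA)$ which induces an isomorphism $\RHom_{\cA^e}(\Delta_\cA,\cA^e)[n] \simeq \Delta_\cA$. The cap product with $\omega$ is then an isomorphism $HH^\ast(\cA,M) \simeq HH_{n-\ast}(\cA,M)$, natural in the bimodule $M$.

\begin{defn} \label{loopproduct}
Suppose $\cB \subseteq \cA$ is Koszul dualising and $\omega$ is a weak smooth $n$-Calabi--Yau structure on $\cA$. By Proposition \ref{infinityquotient} and Lemma \ref{hhinvariance}(2), there are isomorphisms
\[
HH^\ast(\cA,\Ainf) \xrightarrow{\ \cap\, \omega\ } HH_{n-\ast}(\cA,\Ainf) \xrightarrow{\ \sim\ } HH_{n-\ast}(\Ainf).
\]
The product on $HH_{n-\ast}(\Ainf)$ is the image of the cup product.
\end{defn}

This is the construction which gives the loop product on $HH_{n-\ast}(\cA)$, and the map $HH_{n-\ast}(\cA) \to HH_{n-\ast}(\Ainf)$ is a ring homomorphism. Theorem \ref{koszulhh} now gives Conjecture \ref{takeda}.

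\begin{cor} \label{takedatrue}
If $\cB \subseteq \cA$ is Koszul dualising and $\cA$ has a weak smooth $n$-Calabi--Yau structure, there is an isomorphism of graded algebras
\[
HH^\ast_{\sg}(\cB) \simeq HH_{n-\ast}(\Ainf).
\]
\end{cor}

\subsection{Duality}

Keep the hypotheses of Corollary \ref{takedatrue}. By \cite[Theorem 3.1]{BD19} and (K1), the class $\omega$ induces a weak proper $n$-Calabi--Yau structure on $\cB$. This is a map $\tr \colon HH_{-n}(\cB) \to k$ which gives an isomorphism $\Delta_\cB \simeq \Delta_\cB^\vee[-n]$.

Put $\Gamma = \cA \otimes^{\mathbb{L}}_\cB \cA$. By Proposition \ref{infinityquotient}, there is a triangle of $\cA$-bimodules
\begin{equation} \label{gammatriangle}
\Gamma \xrightarrow{\varepsilon} \Delta_\cA \to \Ainf \xrightarrow{\partial} \Gamma[1].
\end{equation}
Since $\Gamma$ is induced from $\Delta_\cB$, we have $HH_\ast(\cA,\Gamma) \simeq HH_\ast(\cB)$.

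\begin{defn}
The residue is the composite
\[
\res \colon HH_{1-n}(\Ainf) \xrightarrow{\partial} HH_{-n}(\cB) \xrightarrow{\tr} k.
\]
We view it as a functional on $HH^{2n-1}_{\sg}(\cB)$ using Corollary \ref{takedatrue}.
\end{defn}

Tate duality is also given by a functional on $HH^{2n-1}_{\sg}(\cB)$, see \cite[Section 1]{Ami09} and \cite{RW19}. To evaluate it on a fraction, one applies Serre duality for $\cB^e$ to the cone of the denominator. So it vanishes on the image of $HH^{2n-1}(\cB)$, and the second part of the next theorem applies to it.

\begin{theorem} \label{duality} \hfill
\begin{enumerate}
\item For every $i$, the map $(y,y') \mapsto \res(yy')$ is a perfect pairing between the finite-dimensional spaces $HH^i_{\sg}(\cB)$ and $HH^{2n-1-i}_{\sg}(\cB)$.
\item Any functional on $HH^{2n-1}_{\sg}(\cB)$ which vanishes on the image of $HH^{2n-1}(\cB)$ is of the form $y \mapsto \res(zy)$ for some $z \in HH^0(\cB)$.
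\end{enumerate}
\end{theorem}

\begin{proof}
Write $K = HH^\ast(\cA,\Gamma)$, $H = HH^\ast(\cA)$ and $S = HH^\ast(\cA,\Ainf)$. By Theorem \ref{koszulhh}, we can identify $H \to S$ with $HH^\ast(\cB) \to HH^\ast_{\sg}(\cB)$. The triangle (\ref{gammatriangle}) gives a long exact sequence of graded $H$-modules
\[
\cdots \to K^i \xrightarrow{\varepsilon} H^i \to S^i \xrightarrow{\partial} K^{i+1} \to \cdots
\]
and $\res = \lambda\partial$ up to sign, where $\lambda(v) = \tr(v \cap \omega)$ for $v \in K^{2n}$. We need two facts.

First, $(x,v) \mapsto \lambda(xv)$ is a perfect pairing of finite-dimensional spaces $H^i \otimes K^{2n-i} \to k$. Indeed, $\cap\,\omega$ identifies $K^{2n-i}$ with $HH_{i-n}(\cB)$, and identifies the action of $H$ with the cap product action of $HH^\ast(\cB)$ up to sign. So the pairing corresponds to the isomorphism
\[
HH^i(\cB) \simeq HH^i(\cB,\Delta_\cB^\vee[-n]) \simeq HH_{i-n}(\cB)^\vee
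\]
induced by $\tr$. Each $H^i$ is finite-dimensional by smoothness and (K3). Hence so are $K^i$ and $S^i$.

Second, $\varepsilon(u)v = u\varepsilon(v)$ for $u,v \in K$. The two sides are the images of the cup product $u \cup v$ under the maps $\varepsilon \otimes 1$ and $1 \otimes \varepsilon$ from $\Gamma \otimes^{\mathbb{L}}_\cA \Gamma$ to $\Gamma$. These maps have the same composite with $\varepsilon$, so their difference factors through $\Ainf[-1]$. But $\Gamma \otimes^{\mathbb{L}}_\cA \Gamma \simeq \Gamma$ is induced from $\cB^e$, and $\Ainf$ restricts to zero on $\cB^e$. So the difference vanishes.

For (1), suppose $y \in S^i$ and $\res(yy') = 0$ for all $y'$. Taking $y'$ in the image of $H$ shows that $\partial y$ pairs trivially with $H$. So $\partial y = 0$, and $y$ is the image of some $x \in H^i$. Then the functional $v \mapsto \lambda(xv)$ on $K^{2n-i}$ vanishes on the image of $\partial$, and so it factors through $\varepsilon$. By the two facts above, there is some $u \in K^i$ such that
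\[
\lambda(xv) = \lambda(u\varepsilon(v)) = \lambda(\varepsilon(u)v)
\]
for all $v \in K^{2n-i}$. Hence $x = \varepsilon(u)$ and $y = 0$. As $S$ is graded commutative and finite-dimensional in each degree, the pairing is perfect.

For (2), such a functional equals $\mu\partial$ for some functional $\mu$ on $K^{2n}$. By the first fact, $\mu(v) = \lambda(zv)$ for some $z \in H^0$.
\end{proof}

\subsection{The Calabi--Yau Hypothesis}

The next example is Koszul dual to a quantum exterior algebra. The asymmetry between Hochschild homology and cohomology for these algebras is well known, see \cite{BGMS05} and \cite{BJ13}.

\begin{ex} \label{quantumplane}
Suppose $\xi \in k^\times$ is not a root of unity. Let $A = k\langle x,y\rangle/(yx - \xi xy)$ with $\lvert x \rvert = \lvert y \rvert = -2$ and zero differential. The Koszul resolution shows that $A$ is smooth and that $k$ is a perfect module. Let $\cA$ be the DG-category on the modules $A$ and $k$, and let $\cB$ be the full subcategory on $k$. Conditions (K1) and (K3) are clear. The module $A^\vee$ is a union of finite iterated extensions of shifts of $k$, so (K2) holds by Lemma \ref{torsiontest}.

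The elements $x$ and $y$ are normal, so there is a \v{C}ech complex of bimodules
\[
A \to A[x^{-1}] \oplus A[y^{-1}] \to A[x^{-1},y^{-1}].
\]
Its only cohomology is the bimodule $E$ with basis $x^ay^b$ for $a,b < 0$. This lies in $\Loc(\cB)$, and the three localisations are right orthogonal to $k$. Hence there is a triangle $E[-2] \to A \to \Ainf \to$ of bimodules, graded by the weight $(a,b) \in \mathbb{Z}^2$.

Let $M$ be $A$ or $E$. By the Koszul resolution, the weight $(a,b)$ part of $HH^\ast(A,M)$ is the cohomology of the total complex of a square
\[
\begin{tikzcd}
M_{a,b} \arrow[r] \arrow[d] & M_{a+1,b} \arrow[d] \\
M_{a,b+1} \arrow[r] & M_{a+1,b+1}
\end{tikzcd}
\]
whose terms have dimension at most one. Up to non-zero scalars, a horizontal map between non-zero terms is $1-\xi^b$ and a vertical one is $1-\xi^a$. There are three cases to consider.
\begin{itemize}
\item If all four terms are non-zero, the complex is acyclic unless $a = b = 0$.
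\item If exactly two are non-zero, they form a column with $a = -1$ or a row with $b = -1$, and the complex is acyclic.
\item If exactly one is non-zero, then $a = b = -1$.
\end{itemize}
So $HH^\ast(A,A)$ and $HH^\ast(A,E)$ are finite-dimensional. By Theorem \ref{koszulhh}, so is $HH^\ast_{\sg}(\cB)$.

On the other hand, $x^a$ gives a non-zero class of weight $(a,0)$ in $HH_\ast(A)$ for every $a > 0$. The Koszul resolution shows that $HH_\ast(A,E)$ lives in weights with $a,b \leq 0$, so these classes survive in $HH_\ast(A,\Ainf) \simeq HH_\ast(\Ainf)$. Therefore $HH_\ast(\Ainf)$ is infinite-dimensional, and the two sides of Conjecture \ref{takeda} are not isomorphic even as ungraded vector spaces.
\end{ex}

\section{Compactifications and Loop Spaces} \label{compactsec}

Let $\cC$ be smooth and proper, let $\cB \subseteq \cC$ be a full subcategory and put $\cA = \cC/\cB$. Then $\cA$ is smooth, and the hypotheses of Section \ref{formulasec} hold for $\cB \subseteq \cC$. We use the following result of Efimov.

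\begin{theorem}[{\cite[Theorem 3.2]{Efi17}}] \label{efimov}
In the homotopy category of DG-categories, the functor $qY \colon \cC \to \uD_{\sg}(\cB)$ factors as
\[
\cC \to \cA \to \Ainf \to \uD_{\sg}(\cB),
\]
where the last morphism is quasi-fully faithful.
\end{theorem}

\begin{theorem} \label{compacthh}
There is an isomorphism of graded algebras $HH^\ast_{\sg}(\cB) \simeq HH^\ast(\cA,\Ainf)$. In particular, $HH^\ast_{\sg}(\cB)$ depends only on $\cA$ and not on the compactification $\cC$.
\end{theorem}

\begin{proof}
There are isomorphisms
\[
HH^\ast_{\sg}(\cB) \simeq HH^\ast(\cC,\uD_{\sg}(\cB)) \simeq HH^\ast(\cC,\Ainf) \simeq HH^\ast(\cA,\Ainf).
\]
The first is Theorem \ref{formula}, the second follows from Theorem \ref{efimov} and Lemma \ref{hhinvariance}(1), and the third is Lemma \ref{hhinvariance}(2).
\end{proof}

\begin{ex} \label{projectiveline}
Let $\cC$ be the DG-category of perfect complexes on $\mathbb{P}^1$ and let $\cB$ consist of the skyscraper sheaf at infinity. Then $\cB \simeq k[y]/y^2$ with $\lvert y \rvert = 1$. Up to Morita equivalence, $\cA = k[t^{-1}]$ and $\Ainf = k((t))$. By Theorem \ref{compacthh}, $HH^\ast_{\sg}(\cB)$ is $k((t))$ in degrees $0$ and $1$ and vanishes otherwise.

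In contrast, $\uD_{\fd}(\cB)$ is Morita equivalent to $k[[t]]$ by \cite[Section 6]{Goo24}, and so $\uD_{\sg}(\cB)$ is Morita equivalent to $k((t))$. In characteristic zero this field has Hochschild cohomology in every non-negative degree, since its transcendence degree is infinite. So $HH^\ast_{\sg}(\cB) \not\simeq HH^\ast(\uD_{\sg}(\cB))$.
\end{ex}

Finally, let $M$ be a closed connected oriented smooth $n$-manifold and $\cA = C_\ast(\Omega M;k)$. This DG-algebra is smooth and the orientation gives it a smooth $n$-Calabi--Yau structure \cite[Section 5]{BD19}. As in Definition \ref{loopproduct}, this makes $HH_{n-\ast}(\cA,\Ainf)$ a graded algebra.

\begin{ex}
Suppose $M$ is simply connected. Adjoin the perfect module $k$ to $\cA$ and let $\cB$ be the full subcategory on it, so that $\cB \simeq C^\ast(M;k)$. Condition (K1) is clear, and (K3) holds as $\Omega M$ has finite type. Since $\cA$ is connective with $H^0\cA = k$, the module $\cA^\vee$ is the homotopy colimit of its truncations, and these lie in $\thick(k)$. So (K2) holds by Lemma \ref{torsiontest}. Corollary \ref{takedatrue} gives, over any field,
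\[
HH^\ast_{\sg}(C^\ast(M;k)) \simeq HH_{n-\ast}(\Ainf).
\]
\end{ex}

\begin{ex}
Now let $\pi_1(M)$ be arbitrary, and let $P$ be the poset of simplices of a triangulation of $M$. The DG-category $\cC$ of bounded complexes of finitely generated projective $kP$-modules is smooth and proper. Let $\cB$ consist of the cones of the maps $h_\sigma \to h_\tau$ for $\sigma < \tau$. It is Morita equivalent to the endomorphism algebra $B_M$ of their direct sum, which is a finite-dimensional DG-algebra.

Killing these cones inverts every morphism of $P$. The simplicial localisation of $P$ at all of its morphisms has mapping spaces $\Omega M$ by \cite{DK80}, so $\cC/\cB$ is Morita equivalent to $\cA$. Theorem \ref{compacthh} gives an isomorphism of graded algebras
\[
HH^\ast_{\sg}(B_M) \simeq HH_{n-\ast}(\cA,\Ainf).
\]
So for every $M$, this ring is the singular Hochschild cohomology of a finite-dimensional DG-algebra.
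\end{ex}

\begin{thebibliography}{BGMS05}

\bibitem[Ami09]{Ami09} C. Amiot. Cluster categories for algebras of global dimension 2 and quivers with potential. \emph{Ann. Inst. Fourier}, 59, 2009.

\bibitem[BD19]{BD19} C. Brav and T. Dyckerhoff. Relative Calabi--Yau structures. \emph{Compos. Math.}, 155, 2019.

\bibitem[BGMS05]{BGMS05} R.-O. Buchweitz, E. Green, D. Madsen and \O. Solberg. Finite Hochschild cohomology without finite global dimension. \emph{Math. Res. Lett.}, 12, 2005.

\bibitem[BJ13]{BJ13} P. A. Bergh and D. Jorgensen. Tate--Hochschild homology and cohomology of Frobenius algebras. \emph{J. Noncommut. Geom.}, 7, 2013.

\bibitem[DK80]{DK80} W. Dwyer and D. Kan. Simplicial localizations of categories. \emph{J. Pure Appl. Algebra}, 17, 1980.

\bibitem[Dri04]{Dri04} V. Drinfeld. DG quotients of DG categories. \emph{J. Algebra}, 272, 2004.

\bibitem[Efi17]{Efi17} A. Efimov. Categorical formal punctured neighborhood of infinity, I. arXiv:1711.00756, 2017.

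\bibitem[GG26]{GG26} Y. Gao and Z. Gao. Koszul duality for boundary categories. arXiv:2611.02080, 2026.

\bibitem[GGV22]{GGV22} S. Ganatra, Y. Gao and S. Venkatesh. Rabinowitz Fukaya categories and the categorical formal punctured neighborhood of infinity. arXiv preprint, 2022.

\bibitem[Goo24]{Goo24} I. Goodbody. Reflexivity and Hochschild cohomology. arXiv preprint, 2024.

\bibitem[Kel06]{Kel06} B. Keller. On differential graded categories. In \emph{International Congress of Mathematicians, Vol.\ II}. Eur. Math. Soc., 2006.

\bibitem[Kel18]{Kel18} B. Keller. Singular Hochschild cohomology via the singularity category. \emph{C. R. Math. Acad. Sci. Paris}, 356, 2018. Corrigendum in 357, 2019.

\bibitem[KS25]{KS25} A. Kuznetsov and E. Shinder. Homologically finite-dimensional objects in triangulated categories. \emph{Selecta Math.}, 31, 2025.

\bibitem[LVdB05]{LVdB05} W. Lowen and M. Van den Bergh. Hochschild cohomology of abelian categories and ringed spaces. \emph{Adv. Math.}, 198, 2005.

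\bibitem[Nee92]{Nee92} A. Neeman. The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 25, 1992.

\bibitem[RTW23]{RTW23} M. Rivera, A. Takeda and Z. Wang. Algebraic string topology from the neighborhood of infinity. arXiv preprint, 2023.

\bibitem[RW19]{RW19} M. Rivera and Z. Wang. Singular Hochschild cohomology and algebraic string operations. \emph{J. Noncommut. Geom.}, 13, 2019.

\bibitem[Tak23]{Tak23} A. Takeda. Contribution to \emph{Oberwolfach Reports}, 2023, p.\ 3165, as cited in \cite{GG26}.

\bibitem[To\"e07]{Toe07} B. To\"en. The homotopy theory of dg-categories and derived Morita theory. \emph{Invent. Math.}, 167, 2007.

\bibitem[Wan21]{Wan21} Z. Wang. Gerstenhaber algebra and Deligne's conjecture on the Tate--Hochschild cohomology. \emph{Trans. Amer. Math. Soc.}, 374, 2021.

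\end{thebibliography}

\end{document}
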